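\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=23mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\J}{\mathcal J}
\newcommand{\Lie}{\mathcal L}
\newcommand{\hM}{\widehat M}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{Generalized Hypercomplex Structures of Arbitrary\\ Type and Twist in Dimension Four}
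\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify generalized hypercomplex structures on closed four-manifolds, with no restriction on the type or on the twisting three-form. There are nine families, four even and five odd. An even structure that is neither hypercomplex nor holomorphic symplectic comes from a principal elliptic bundle over $\mathbb{CP}^1$ or from a model on $S^3\times\RR$ that is unique up to scale, and every member of its sphere changes type. In the odd case, the twist adds one parameter to the Berger and torus families and produces exactly two further families. The underlying manifold is a K3 surface, or is finitely covered by $T^4$, the Kodaira--Thurston manifold, the product of a circle with a hyperbolic torus bundle, $S^3\times S^1$ or $S^2\times T^2$. This removes both hypotheses from Ren's classification of the untwisted odd structures.
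\end{abstract}

\section{Introduction}

Compact hypercomplex four-manifolds were classified by Boyer \cite{Boyer}, and compact holomorphic symplectic surfaces by Kodaira (see \cite{BHPV}). Both are cases of generalized hypercomplex geometry \cite{Stienon}. This paper determines all the remaining compact cases in dimension four.

Let $H$ be a closed three-form on a connected four-manifold $M$. A \emph{generalized hypercomplex structure} consists of three $H$-integrable generalized complex structures on $E=TM\oplus T^*M$ with
\[\J_1\J_2=-\J_2\J_1=\J_3 .\]
Every $\J_a=\sum a_i\J_i$, $a\in S^2$, is then integrable. The parity of the type is constant on $M\times S^2$. In an \emph{odd} structure the type is always one. In an \emph{even} structure it is zero or two and may jump. An \emph{equivalence} is composed of a diffeomorphism, a constant rotation of the triple, and a $B$-field transformation by a real two-form, which replaces $H$ by $H-dB$. Thus a structure is equivalent to an untwisted one exactly when $[H]=0$.

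Pantilie \cite{Pantilie} classified the underlying linear structures. Hong and Sti\'enon \cite{HS} observed that a hypercomplex four-manifold admits every closed twist. Fino and Grantcharov \cite{FG} studied the possible types, found an odd structure on the Kodaira--Thurston manifold, and raised the problem of describing the intermediate types. The closest earlier work is that of Ren \cite{Ren}, who described odd structures locally by Gauduchon--Tod coframes \cite{GT} and classified those on closed four-manifolds with $H=0$. That classification covers neither even structures nor nonzero classes $[H]$.

We treat both parities through a triple of real spinors. Integrability becomes a single equation, which produces a canonical vector field.

\begin{maintheorem}\label{A}
A generalized hypercomplex structure on $M$ is given locally by a triple $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ of real forms of one parity, unique up to a common factor, such that
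\begin{equation}\label{main}
 (\Phi_i,\Phi_j)=\delta_{ij}\mu,\qquad d_H\Phi_i=(Y+\xi)\cdot\Phi_i .
\end{equation}
Here $(\,,)$ is the Mukai pairing, $\mu$ is a volume form, $Y$ is a vector field and $\xi$ is a one-form. Every solution defines such a structure, and $Y$ is globally defined.

Suppose that the structure is even. Let $\phi$ be the $\RR^3$-valued part of $\Phi$ of degree zero, and put $Z=\{\phi=0\}$. If $Z=M$, the structure is hypercomplex up to a $B$-field. Otherwise the following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The set $M\setminus Z$ is connected and dense. There, after normalizing $\phi$ to a unit vector $n$ and applying a unique $B$-field,
\begin{equation}\label{pencilform}
 \Phi=n\,(1-\tfrac12\nu)+\Omega,\qquad H=\tfrac12\iota_Y\nu,\qquad
 \iota_Y\Omega=dn,\qquad \nu=\tfrac12\textstyle\sum_i\Omega_i\wedge\Omega_i .
\end{equation}
The map $n$ to $S^2$ is holomorphic for a complex structure $I$, and $\Omega$ is a nowhere-zero holomorphic two-form with values in $n^*TS^2\subset\RR^3$. Every such triple $(I,n,\Omega)$ occurs. Changing the sign of $\Phi$ changes the signs of all three.
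\item Near a point of $Z$ at which $Y\ne0$, the structure is equivalent to
\begin{equation}\label{flat}
 \Phi_i=x_i+dt\wedge dx_i+dx_j\wedge dx_k,\qquad H=0,\qquad (i,j,k)\text{ cyclic}.
\end{equation}
\item A point of $Z$ at which $Y=0$ is isolated in $Z$.
\end{enumerate}
\end{maintheorem}

The compact classification involves seven simply connected models, each with a group acting freely and properly. Let $\sigma$ be the area form of the unit sphere. For $\epsilon\in\CC$, let $n:P_\epsilon\to S^2$ be the principal $\CC/\epsilon\ZZ$-bundle with a connection form
\[\Theta=\Theta_1+\ii\Theta_2,\qquad d\Theta=\epsilon\,\sigma/4\pi .\]
Thus $P_0=S^2\times\CC$, and $P_\epsilon\cong\CC^2\setminus0$ for $\epsilon\ne0$. Let $G_\epsilon$ be the group of diffeomorphisms carrying $(n,\Theta)$ to $(n,\Theta)$ or to $(-n,\overline\Theta)$. It contains $\CC/\epsilon\ZZ$ with index two if $\epsilon\in\ii\RR$, and equals it otherwise. The even models are as follows.

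\begin{description}[leftmargin=1.5em]
\item[Pencil.] On $P_\epsilon$, $\epsilon\in\CC$, take \eqref{pencilform} with $\Omega=\Theta\wedge dn$. The group is $G_\epsilon$. Explicitly,
\[\Phi=n(1-\Theta_1\wedge\Theta_2\wedge\sigma)+\Theta_1\wedge dn+\Theta_2\wedge(n\times dn),\qquad H=\Theta_2\wedge\sigma .\]
\item[Even Hopf.] Let $(x_0,x_1,x_2,x_3)$ be the linear coordinates on the unit sphere $S^3$, and let $c>0$. On $S^3\times\RR_t$, with group $\{\pm1\}\times\RR$, take
\[\Phi_i=x_i+c\,(dt\wedge dx_i+*_{S^3}dx_i)-c^2x_i\,dt\wedge\vol_{S^3},\qquad H=2c\vol_{S^3}.\]
\end{description}
Each odd model is given by a coframe $(\lambda,\eta^1,\eta^2,\eta^3)$ through
\begin{equation}\label{oddform}
 \Phi_i=\eta^i-\lambda\wedge*\eta^i,\qquad *\eta^i=\eta^j\wedge\eta^k .
\end{equation}
\begin{description}[leftmargin=1.5em]
\item[Euclidean.] Take a left-invariant coframe on $\RR^4$ or $\mathrm{Nil}^3\times\RR$ such that $d\eta=0$ and $d\lambda$ is a constant combination of the $*\eta^i$. Put $H=\tau\eta^{123}$, $\tau\in\RR$. The group consists of the left translations.
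\item[Berger.] On $\mathrm{SU}(2)\times\RR_t$, write $\varsigma=g^{-1}dg$, with values in $\operatorname{Im}\mathbb H=\RR^3$. For $\beta\ge0$ and $\tau\in\RR$, put
\[\eta=\tfrac2{1+\beta^2}\operatorname{Ad}_g(\beta e_3\times\varsigma-\varsigma),\quad
\theta=-\tfrac{2\beta}{1+\beta^2}\varsigma_3,\quad \lambda=dt,\quad H=d(dt\wedge\theta)+\tau\eta^{123}.\]
The group acts on the right. It is $\exp(\RR e_3)\times\RR$ for $\beta>0$, and $\mathrm{SU}(2)\times\RR$ for $\beta=0$.
\item[Axis.] On $\RR^4_{x,y,t,\varphi}$, with $\tau\ge0$, put
\[\eta^1=e^{-t}dx,\quad \eta^2+\ii\eta^3=e^{\ii\varphi}(dt+\ii\,d\varphi),\quad \lambda=e^tdy,\quad H=\tau\cos\varphi\;\eta^{123}.\]
The group consists of the maps to $((-1)^me^ux+x_0,\ (-1)^me^{-u}y+y_0,\ t+u,\ \varphi+\pi m)$, with $m\in\ZZ$ and $u,x_0,y_0\in\RR$.
\item[Radial.] On $P_\epsilon$, $\epsilon\in\ii\RR$, with group $G_\epsilon$, put
\[\eta=dn+n\Theta_1,\qquad\lambda=\Theta_2,\qquad H=\Theta_2\wedge\sigma .\]
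\item[Odd Hopf.] On $(\RR_t\times\RR^3_x)\setminus0$, let $f=c/(t^2+|x|^2)$, $c>0$. The group is $\RR^*$, acting by scalars, and
\[\eta=dx,\qquad\lambda=f\,dt,\qquad H=-dt\wedge*d_xf+(\partial_tf)\,dx^{123}.\]
\end{description}
A \emph{compact quotient} of a model is its quotient by a discrete subgroup of its group acting cocompactly. We write $\mathrm{KT}$ for the Kodaira--Thurston manifold, and $N_C$ for the torus bundle over the circle with monodromy $C\in\mathrm{SL}(2,\ZZ)$, $\operatorname{tr}C>2$.

\begin{maintheorem}\label{B}
Up to equivalence, a generalized hypercomplex structure on a closed connected four-manifold, with any closed twist, belongs to exactly one of the following families. The last seven consist of the compact quotients of the models.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{parity}&\text{family}&\text{a finite cover of }M&[H]=0\\\hline
\text{even}&\text{hypercomplex}&\mathrm{K3},\ T^4\text{ or }S^3\times S^1&[H]\text{ is arbitrary}\\
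&\text{holomorphic symplectic}&\mathrm{K3},\ T^4\text{ or }\mathrm{KT}&\text{always}\\
&\text{pencil}&S^2\times T^2\text{ or }S^3\times S^1&\text{iff }\epsilon\in\RR\setminus0\\
&\text{even Hopf}&S^3\times S^1&\text{never}\\\hline
\text{odd}&\text{Euclidean}&T^4\text{ or }\mathrm{KT}&\text{iff }\tau=0\text{ or }d\lambda\ne0\\
&\text{Berger}&S^3\times S^1&\text{iff }\tau=0\\
&\text{axis}&N_C\times S^1&\text{always}\\
&\text{radial}&S^2\times T^2\text{ or }S^3\times S^1&\text{never}\\
&\text{odd Hopf}&S^3\times S^1&\text{never}
\end{array}
\]
All nine are nonempty. In the first family, cohomologous twists give equivalent structures. Two compact quotients of models are equivalent if and only if some diffeomorphism identifies their forms $H$, and identifies their triples $\Phi$ up to a constant rotation and a constant factor. In the Euclidean family one must also allow $\lambda$ to change by a constant combination of the $\eta^i$.
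\end{maintheorem}

\begin{remark}
K3 is therefore the only simply connected example, and a cover by $S^2\times T^2$ forces $[H]\ne0$. The theorem is also new for $H=0$. The nonclassical untwisted even structures are exactly the pencil quotients with $\epsilon\in\RR\setminus0$. They live on the manifolds $L(p,1)\times S^1$, and each $\J_a$ changes type along the two elliptic curves $n^{-1}(\pm a)$.
\end{remark}

The odd structures with $[H]=0$ are the four families of \cite[Theorem~B]{Ren}; our Euclidean row combines two of them. The odd Hopf model is \cite[Example~3.8]{Ren}, and the radial coframe appears in \cite[Proposition~3.27]{Ren} as a case excluded by $H=0$. Generalized K\"ahler structures of both parities on Hopf surfaces with flux are known from the $(4,4)$ Wess--Zumino--Witten model \cite{RSS,GualtieriGK}. For the two Hopf rows we claim the uniqueness, not the examples. We do not use the classification in \cite{Ren}, but in the odd case we adapt several of its arguments, as indicated where they occur. We give no normal form at the isolated points of Theorem~\ref{A}(iii), which do not occur on closed manifolds, and we do not consider higher dimensions.

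\paragraph{Organization.}
Theorem~\ref{A} is proved in Section~\ref{sec:A}. Section~\ref{sec:B} proves Theorem~\ref{B}, first for even and then for odd structures. Appendix~\ref{app} contains the dynamical argument needed in the odd case.

\subsection*{Notation and conventions}
We write $d_H=d+H\wedge$ and $(Y+\xi)\cdot\rho=\iota_Y\rho+\xi\wedge\rho$. A $B$-field acts by $(\Phi,H)\mapsto(e^B\Phi,H-dB)$. With forms listed by increasing degree, the Mukai pairing is
\[(\phi+\omega+\psi,\phi'+\omega'+\psi')=\phi\psi'+\phi'\psi-\omega\wedge\omega',\qquad
(\eta+\Psi,\eta'+\Psi')=\eta\wedge\Psi'+\eta'\wedge\Psi .\]
The indices $(i,j,k)$ are cyclic. The complex structure of $T_nS^2$ is $n\times$. The sphere $S^3$ is oriented by $dx^{123}$ at $x_0=1$. The flow of the vector field under discussion is $\Fl_t$, and $\Delta=\operatorname{div}\operatorname{grad}$.

\section{Proof of Theorem A}\label{sec:A}

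\begin{lemma}\label{triple}
The first paragraph of Theorem~\ref{A} holds, with $\Phi_j-\ii\Phi_k$ the pure spinor of $\J_i$. The flow of $Y$ preserves $\Phi$ up to a positive factor and a $B$-field.
\end{lemma}

\begin{proof}
In the spin representation, a generalized almost complex structure has eigenspaces $U_m$ with eigenvalues $\ii m$, $|m|\le2$, and dimensions $1,4,6,4,1$. The pure-spinor line is $U_2$, one has $U_1=E_\CC\cdot U_2$, and integrability means $d_H\Gamma(U_2)\subset\Gamma(U_1)$ \cite{Gualtieri}. Let $S$ be the real half-spin bundle with $S_\CC=U_{-2}\oplus U_0\oplus U_2$.

A quaternionic triple spans a copy of $\mathfrak{su}(2)$. The weights show that $S$ is the sum of its adjoint representation and five trivial ones. The adjoint summand has a basis with $\J_p\Phi_q=2\sum_r\varepsilon_{pqr}\Phi_r$, unique up to a common factor. Invariance and nondegeneracy of the pairing give the first equation of \eqref{main}. The spinor $\Phi_j-\ii\Phi_k$ has eigenvalue $2\ii$ for $\J_i$.

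Conversely, assume the first equation of \eqref{main}. For an oriented orthonormal basis $(a,a',a'')$ of $\RR^3$, the spinor $\langle\Phi,a'-\ii a''\rangle$ is null, hence pure in this dimension, and pairs nontrivially with its conjugate. It defines a structure $\J_a$ that acts as $2a\times$ on the span of the $\Phi_i$ and as zero on the orthogonal complement in $S$. Since $\mathfrak{so}(E)$ acts faithfully on $S$, the structure $\J_a$ is linear in $a$ and $[\J_i,\J_j]=2\J_k$. Together with $\J_a^2=-1$, this gives the quaternion relations.

Clifford multiplication on a non-null spinor identifies $E$ with the opposite half-spin bundle. So $d_H\Phi_i=v_i\cdot\Phi_i$ for unique real sections $v_i$, and
\[d_H(\Phi_j-\ii\Phi_k)=v_j\cdot(\Phi_j-\ii\Phi_k)+\ii\,(v_j-v_k)\cdot\Phi_k .\]
The space $U_1$ contains no nonzero real spinor. Hence $\J_i$ is integrable exactly when $v_j=v_k$, which gives the second equation of \eqref{main}.

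Rescalings and $B$-fields change only $\xi$, so $Y$ is global. Applying $d_H$ to \eqref{main} gives
\[\Lie_Y\Phi=\xi(Y)\Phi-(d\xi+\iota_YH)\wedge\Phi ,\]
which proves the last assertion.
\end{proof}

We record the odd equations for later use; compare \cite[Propositions~2.3 and~3.26]{Ren}. Given a coframe $(\lambda,\eta)$, let $X$ satisfy $\lambda(X)=1$ and $\eta(X)=0$. A form is \emph{horizontal} if $\iota_X$ annihilates it, and \emph{basic} if $\Lie_X$ does too. A subscript $\perp$ denotes the horizontal part. The star on horizontal forms is that of $h=\sum(\eta^i)^2$.

\begin{proposition}\label{odd}
The one-form parts $\eta^i$ of an odd triple are independent, so their kernel is a line field $L$. For each $\lambda$ with $2\lambda\wedge\eta^{123}=\mu$, a unique $B$-field puts the triple in the form \eqref{oddform}. Such a triple is integrable if and only if
\begin{equation}\label{GT}
 d\eta^i=\theta\wedge\eta^i-\kappa*\eta^i,\qquad
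 H=\lambda\wedge*(\iota_Xd\lambda-\theta_\perp)+\tau\eta^{123}
\end{equation}
for a one-form $\theta$ and functions $\kappa,\tau$. Replacing $\lambda$ by $\lambda+\alpha$, with $\alpha$ horizontal, replaces $H$ by $H+d{*\alpha}$.
\end{proposition}

\begin{proof}
If $\langle\eta,a\rangle=0$ then $\langle\Phi,a\rangle$ is null, so $a=0$. Write $\Phi_i=\eta^i-\lambda\wedge*\eta^i+\Psi_i$. The algebraic equation becomes $\eta^p\wedge\Psi_q+\eta^q\wedge\Psi_p=0$. Its solution space has dimension six, so it is the image of the injective map $B\mapsto(B\wedge\eta^i)_i$.

For \eqref{oddform}, the parts of \eqref{main} of degrees zero and two give $Y=\kappa X$ and the first equation of \eqref{GT}, with $\theta=\xi$. That equation implies $d{*\eta^i}=2\theta\wedge*\eta^i$. The part of degree four then reads $H\wedge\eta^i=(d\lambda-\lambda\wedge\theta)\wedge*\eta^i$, which is the second equation. The change of $\lambda$ is effected by $B=-{*\alpha}$.
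\end{proof}

The coframe $\eta$ determines $\theta$ and $\kappa$. Rescaling $\Phi$ by a function $s$ sends $(\eta,\lambda,\theta,\kappa)$ to $(s\eta,\lambda/s,\theta+d\log|s|,\kappa/s)$. Differentiating \eqref{GT} gives
\begin{equation}\label{compat}
 d\theta\wedge\eta^i=(d\kappa+\kappa\theta)\wedge*\eta^i .
\end{equation}

For the rest of this section the structure is even. Write $\Phi=\phi+\omega+\psi$ and $\nu=-\mu$. Then \eqref{main} reads
\begin{equation}\label{even}
\begin{gathered}
 \omega_p\wedge\omega_q-\phi_p\psi_q-\phi_q\psi_p=\delta_{pq}\nu,\\
 d\phi=\iota_Y\omega+\phi\,\xi,\qquad d\omega+\phi H=\iota_Y\psi+\xi\wedge\omega .
\end{gathered}
\end{equation}
For an oriented orthonormal basis $(a,a',a'')$, put $z_a=\langle\phi,a'+\ii a''\rangle$ and $\varpi_a=\langle\omega,a'+\ii a''\rangle$. The type-two locus of $\J_a$ is
\[D_a=\{z_a=0\}=\{\phi\in\RR a\}.\]
Along $D_a$ we have $\varpi_a^2=0$ and $\varpi_a\wedge\overline\varpi_a=2\nu$. Thus $\varpi_a$ is of type $(2,0)$ for a complex structure $I_a$ on $TM|_{D_a}$, with orientation $\nu$. It is the structure induced by $\J_a$ on $E/T^*M$, and the flow of $Y$ preserves it. Also $dz_a=\iota_Y\varpi_a$ along $D_a$. Where $Y\neq0$, the set $D_a$ is therefore a smooth surface tangent to $Y$ and $I_aY$.

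Bailey's theorem \cite[Main Theorem]{Bailey} says that, near a point of complex type, a generalized complex structure is equivalent to a holomorphic Poisson structure. Here it provides complex coordinates near each point of $D_a$, inducing $I_a$ along $D_a$, in which $z_a$ is a nowhere-zero multiple of a holomorphic function. In particular, $D_a$ is either all of $M$ or locally a complex curve.

\begin{proposition}\label{generic}
If $Z\ne M$, then Theorem~\ref{A}(i) holds.
\end{proposition}

\begin{proof}
Some $D_a$ is different from $M$, and it contains $Z$. So $M\setminus Z$ is connected and dense. Normalize $\phi=n$. A $B$-field adds $nB$ to $\omega$, so exactly one makes $\langle\omega,n\rangle=0$. The resulting form $\Omega$ is the part of $\omega$ tangent to the sphere.

The algebraic equation now says that $\psi=-\frac12n\nu$, and that $\Omega$ is a nowhere-zero $n^*TS^2$-valued $(2,0)$-form for $I=I_n$. The normal and tangential parts of the equation for $d\phi$ give $\xi=0$ and $dn=\iota_Y\Omega$. Thus $dn$ is of type $(1,0)$.

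The tangential part of the last equation is $d^\nabla\Omega=0$, for the pulled-back Levi-Civita connection. This makes $I$ integrable, and then $n$ and $\Omega$ are holomorphic. The normal part gives
\[H=-\langle n,d\Omega\rangle-\tfrac12\iota_Y\nu=\textstyle\sum_i\iota_Y\Omega_i\wedge\Omega_i-\tfrac12\iota_Y\nu=\tfrac12\iota_Y\nu .\]

Conversely, given $(I,n,\Omega)$, define $Y$ by $\iota_Y\Omega=dn$. Then $Yn=0$ and $\Lie_Y\Omega=d^\nabla dn=0$. Hence $\iota_Y\nu$ is closed, and the calculation reverses.
\end{proof}

The equation $\iota_Y\Omega=dn$ also shows that $Y$ is real holomorphic on $M\setminus Z$, and that $IY$ preserves $n$ and $\Omega$.

\begin{lemma}\label{extend}
Suppose that two even structures have the same set $Z$, that both $\phi$ and $\phi'$ are submersions along $Z$, and that a $B$-field relates the structures off $Z$. Then $B$ extends smoothly.
\end{lemma}

\begin{proof}
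The $\phi_i$ are part of a coordinate system. If $\phi\times w=0$ with $w$ smooth, then $w_1$ vanishes on $\{\phi_1=0\}$, so $w=s\phi$ with $s$ smooth. Applying this to $\phi'$, and symmetrically to $\phi$, we may rescale so that $\phi'=\phi$. Then $\omega'-\omega=\phi B$ off $Z$, and the same division shows that $B$ is smooth.
\end{proof}

\begin{proposition}\label{regular}
Let $p\in Z$ and $Y(p)\ne0$. Near $p$, the set $Z$ is an integral curve $\gamma(t)$ of $Y$. For $x\in\RR^3$, let $Y_x$ be the vector part of $\sum x_i\J_iY$, and let $\mathcal E(t,x)$ be the image of $\gamma(t)$ under the time-one flow of $Y_x$. Then $\mathcal E$ is a chart. For one choice of the sign of $\Phi$, in this chart,
\begin{equation}\label{polar}
 n=x/|x|,\qquad \Omega=dw\wedge dn,\qquad w=t+\ii|x| .
\end{equation}
Consequently Theorem~\ref{A}(ii) holds.
\end{proposition}

\begin{proof}
Along $Z$ the $I_a$ form a quaternionic triple, and $d\phi=\iota_Y\omega$ has rank three and kernel $\RR Y$. This proves the first assertion. The map $\mathcal E$ is smooth because $Y_x$ is linear in $x$. Its differential at $p$ has columns $Y,I_1Y,I_2Y,I_3Y$, so it is a chart.

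On $D_a$ we have $Y_a=I_aY$, which is tangent to $D_a$ and commutes with $Y$ there. Hence $\mathcal E(t,ra)\in D_a$. The vector $d\phi_p(I_aY)$ is linear in $a$ and is a nonzero multiple of $a$. Choose the sign of $\Phi$ to make the multiple positive. For small $r>0$ we then have $n=a$, $Y=\partial_t$ and $IY=\partial_r$.

It follows that $\Omega=(dw+A)\wedge dn$, where $A$ is a multiple of $\overline{dn}$. Since $Y$ and $IY$ preserve $\Omega$, the form $A$ is pulled back from $S^2$. Fix $t$ and $a$, put $\zeta=\langle dx,a'+\ii a''\rangle$, and let $r\to0$. The forms $r\,dn$ and $r(dw+A)$ are of type $(1,0)$ for $I_a$. They converge to $\zeta$ and $A(a)\overline\zeta$, where $A(a)$ is the coefficient of $A$ at $a$. Since $I_a$ is continuous along $D_a$, both limits are of type $(1,0)$. Hence $A=0$.

The triple \eqref{flat} solves \eqref{even} with $Y=\partial_t$ and $\xi=0$, and it has the same data \eqref{polar}. Proposition~\ref{generic} and Lemma~\ref{extend} finish the proof.
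\end{proof}

\begin{lemma}\label{isolated}
Suppose that $Z\ne M$, $p\in Z$ and $Y(p)=0$. Then $DY(p)$ preserves the three forms $\omega_i(p)$, and $DY(p)^2=-b^2$ for some $b>0$. The point $p$ is isolated in $Z$, and every $D_a$ has an ordinary node there.
\end{lemma}

\begin{proof}
If $Y$ vanishes to order $m$ at $p$, integrating the equation for $d\phi$ along rays shows that $\phi$ vanishes to order at least $m+1$. By Bailey's theorem some $z_a$ has finite order, so $m$ is finite. The leading terms satisfy $d\phi^{(m+1)}=\iota_{Y^{(m)}}\omega(p)$.

Thus $Y^{(m)}$ preserves the three constant forms $\omega_i(p)$ and the flat hyperk\"ahler metric that they determine. A Euclidean Killing field has degree at most one, so $m=1$. Now $DY(p)$ is nonzero, skew, and commutes with all $I_a$, so its square is a negative scalar. It follows that $\phi^{(2)}(y)=\frac12\omega(DY(p)y,y)$ vanishes only at $y=0$, and that each $z_a$ has a nondegenerate complex Hessian.
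\end{proof}

\begin{example}
Let $Y$ be a tri-Hamiltonian vector field on a hyperk\"ahler four-manifold, with $d\phi_i=\iota_Y\omega_i$. Then $\Phi_i=\phi_i+\omega_i$ solves \eqref{even} with $H=0$. The Hopf rotation of $\mathbb H$ shows that the points of Lemma~\ref{isolated} do occur locally. The same moment maps describe the hyper-Poisson bivectors of \cite[Theorem~3.7]{Bielawski}; see also \cite{HS}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{A}]
Only the case $Z=M$ remains. There is then a unique $B$ in the span of the $\omega_i$ with $B\wedge\omega_i=-\psi_i$. After applying it, the pure spinors are $\omega_j-\ii\omega_k$, so the structure is hypercomplex. There is no condition on $H$, because $H\wedge\omega_i=0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

From now on $M$ is closed. Let $\hM\to M$ be the smallest cover on which $\Phi$ is globally defined. Its degree is one or two. In the second case the deck involution $\jmath$ multiplies $\Phi$ by a negative function.

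Unless the structure is hypercomplex, $e^B\Phi$ is proportional to $\Phi$ only for $B=0$, by Propositions~\ref{odd} and~\ref{generic}. Suppose that we have identified the universal cover with a model, and that the deck transformations act through the group of the model. The identifying $B$-field is then deck invariant, and $M$ is equivalent to a compact quotient. It therefore suffices to follow the underlying diffeomorphisms.

\subsection{Even structures}

Assume $Z\ne M$. If $Y\equiv0$, then $d\phi=\phi\,\xi$. Hence $\phi$ has no zeros, $n$ is constant, and $\hM=M$. By \eqref{pencilform} the structure is holomorphic symplectic, with $H=0$. So let $Y\not\equiv0$, and work on $\hM$. On the connected complex surface $U=\hM\setminus Z$, the holomorphic map $n$ is nonconstant.

\begin{proposition}\label{pencil}
If $Y\not\equiv0$ and $Z=\varnothing$, the structure is a pencil quotient.
\end{proposition}

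\begin{proof}
The form $\Omega$ identifies the canonical bundle of $\hM$ with $n^*\mathcal O(-2)$. Let $\hM\to C\to S^2$ be the Stein factorization, where $C$ has genus $g$ and degree $d$ over $S^2$. The canonical bundle is trivial on the fibres, so $\hM\to C$ is a relatively minimal elliptic fibration. Let $m_1,m_2,\ldots$ be the multiplicities of its multiple fibres.

Pullback of line bundles from $C$ is injective. Applied to a power of the canonical bundle, Kodaira's canonical bundle formula \cite[\S V.12]{BHPV} therefore gives
\[-2d=2g-2+\chi(\hM)/12+\textstyle\sum_l(1-1/m_l).\]
Here $\chi(\hM)\ge0$, with equality only if all reduced fibres are smooth. Hence $d=1$, $g=0$, and $n$ is a submersion with connected fibres.

The fields $Y$ and $IY$ now generate a holomorphic $\CC$-action, transitive on the fibres. Its periods are holomorphic functions on $S^2$, hence constant. So $\hM$ is a principal $\CC/\Lambda$-bundle, and $\Omega=\Theta\wedge dn$ for any connection form $\Theta$ of type $(1,0)$.

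Two such connections differ by a $(1,0)$-form on $S^2$. The operator $d$ maps these forms bijectively onto the complex two-forms of integral zero. Thus there is a unique choice with $d\Theta=\epsilon\sigma/4\pi$, $\epsilon$ constant. Then $\epsilon\in\Lambda$, and the universal cover is $P_\epsilon$. The pair $(n,\Theta)$ is canonical, and replacing $\Phi$ by $-\Phi$ changes it to $(-n,\overline\Theta)$. Hence $\pi_1(M)$ acts through $G_\epsilon$.
\end{proof}

\begin{lemma}\label{nozeros}
If $Y\not\equiv0$ and $Z\ne\varnothing$, then $Y$ has no zeros.
\end{lemma}

\begin{proof}
We first show that the flow is periodic. Suppose that $Y$ vanishes at $p\in Z$, and put $T=2\pi/b$, with $b$ as in Lemma~\ref{isolated}. On either branch of $D_a$ at $p$, the field $Y$ is holomorphic with a simple zero of multiplier $\pm\ii b$. It is linearizable there, so $\Fl_T$ fixes the branch pointwise.

If $Y$ has no zero on $Z$, then $Z$ is a compact one-manifold. Let $T$ be the period of one component. By Proposition~\ref{regular}, $\Fl_T$ is the identity near that component.

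In both cases the holomorphic map $\Fl_T$ of $U$ fixes a piece of curve in uncountably many fibres of $n$. A proper analytic subset of $U$ has only countably many irreducible components. Hence $\Fl_T$ is the identity, and $Y$ generates a nontrivial circle action on $\hM$.

At a fixed point, the isotropy representation is nontrivial and preserves a $(2,0)$-form $\varpi_a$. This follows from $\Lie_Y\Omega=0$ on $U$, and from Lemma~\ref{isolated} on $Z$. So the fixed point is isolated, and its weights for the orientation $\nu$ are $(w_1,w_2)=(m,-m)$, $m\ne0$. The localization formula \cite{AB}, applied to the class $1$, says that the sum of $1/(w_1w_2)$ over the fixed points is zero. Every term is negative, so there are no fixed points.
\end{proof}

\begin{proposition}\label{evenhopf}
If $Y\not\equiv0$ and $Z\ne\varnothing$, the structure is an even Hopf quotient.
\end{proposition}

\begin{proof}
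By Lemma~\ref{nozeros}, $Z$ is a finite union of closed orbits. Fix one of them, $C$, of least period $T$. The map $\mathcal E$ of Proposition~\ref{regular} is defined on $(\RR/T\ZZ)\times\RR^3$. Choose the sign of $\Phi$ so that \eqref{polar} holds near $C$.

The component of $D_a$ containing $C$ is a torus with the commuting frame $Y,I_aY$. The flow of $I_aY$ therefore returns $C$ to itself. Let $\ell(a)>0$ be the first time at which it meets $Z$. The function $\langle\phi,a\rangle$ has simple zeros on $D_a$, so $\ell$ is smooth and the terminal circle $C'$ is independent of $a$. It differs from $C$, because $IY$ points away from $C$ and towards $C'$.

On $\{0<|x|<\ell(x/|x|)\}$ the map $\mathcal E$ is a local diffeomorphism, because $n$ is a submersion. It is injective, as one sees by following $IY$ backwards. Its image is closed in $U$, and hence equals $U$. Since $IY$ preserves $\Omega$, formula \eqref{polar} holds throughout $U$.

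Apply Proposition~\ref{regular} to $-\Phi$ along $C'$. This gives a coordinate $w'=t'+\ii|x'|$ such that $\overline{w'}$ is $I$-holomorphic. The circle $C'$ has the same least period $T$ as the neighbouring orbits. The difference $w-\overline{w'}$ is annihilated by $Y$ and $IY$. It is thus a holomorphic map $S^2\to\CC/T\ZZ$, and so is constant. Hence $\ell=|x|+|x'|$ and $t-t'$ are constant.

Put $c=\ell/\pi$. In the even Hopf model write $(x_0,x)=(\cos\vartheta,n\sin\vartheta)$. Taking the tangential part of $\omega/|\phi|$ gives
\[\Omega=c\,(dt+\ii\,d\vartheta)\wedge dn,\qquad0<\vartheta<\pi .\]
This identifies $U$ with the complement of the two polar circles in $S^3\times\RR/(T/c)\ZZ$. Our charts at $C$ and $C'$ become geodesic normal coordinates at the poles, multiplied by $c$. So the identification extends to a diffeomorphism, and the $B$-field extends by Lemma~\ref{extend}.

The pair $(n,dw)$ is canonical up to passing to $(-n,d\overline w)$, by the uniqueness of $\Theta$ in the proof of Proposition~\ref{pencil}. After a rotation, an equivalence therefore preserves $c$ and lifts to an element of $\{\pm1\}\times\RR$. This applies in particular to $\jmath$.
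\end{proof}

\subsection{Non-Riemannian odd structures}

For odd structures we use Proposition~\ref{odd} on $\hM$. The harmonic function in the next proof also appears in \cite[Proposition~3.6]{Ren}, where it obstructs exactness of $H$. Here it determines the whole structure.

\begin{proposition}\label{oddhopf}
If no positive multiple of $\eta$ is basic, the structure is an odd Hopf quotient.
\end{proposition}

\begin{proof}
By Proposition~\ref{dynamics}, $\kappa=0$, and $\hM$ consists of a source, a sink and the orbits between them. Removing a circle from a four-manifold does not change its fundamental group. So $\pi_1(\hM)\cong\ZZ$ is generated by either closed orbit. Let $\gamma$ be the generator given by the sink.

By \eqref{compat}, $d\theta=0$. On the universal cover, rescale so that $\theta=0$ and $\eta=dx$. After a translation of $x$ we have $\gamma^*x=\varrho x$ and $\gamma^*\lambda=\varrho^{-1}\lambda$, with $\varrho>1$. Both lifted closed orbits lie over $x=0$. Let $V_+$ and $V_-$ be the lifted basins of the sink and the source.

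Take a small transverse ball $D=\{|x|<\varepsilon\}$ at the lifted sink. Every leaf in $V_+$ meets $\gamma^mD$ for all large $m$, and $x$ maps $\gamma^mD$ bijectively onto the ball of radius $\varrho^m\varepsilon$. Hence $x:V_+\to\RR^3$ is onto, and its fibres are single leaves. If $u(x)$ is the leafwise integral of $\lambda$ from $D$ to $\gamma D$, then the integral from $\gamma^mD$ to $\gamma^{m+1}D$ is $\varrho^{-m}u(\varrho^{-m}x)$. The sum over $m\ge0$ converges with all derivatives. The same holds at the source. Thus the leafwise integrals
\[w_+(p)=\int_p^{+\infty}\lambda,\qquad w_-(p)=\int_{-\infty}^p\lambda\]
are smooth on $V_+$ and $V_-$. The maps $(x,w_\pm)$ are charts onto $\{0<w_\pm<\ell(x)\}$, where
\[\ell(0)=\infty,\qquad\ell=w_++w_-\ \text{ for }x\ne0,\qquad \ell(\varrho x)=\varrho^{-1}\ell(x).\]

On $V_-$ we may take $\lambda=dw_-$. By \eqref{GT} and closedness, the twist is then $\tau(x)\,dx^{123}$. It is $\gamma$-invariant and continuous at $x=0$, so it vanishes. Likewise the twist vanishes on $V_+$ for $\lambda=-dw_+=dw_--d\ell$. The last assertion of Proposition~\ref{odd} now gives $d{*d\ell}=0$.

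By B\^ocher's theorem, a positive harmonic function on $\RR^3\setminus0$ is a combination of $1$ and $1/|x|$. Homogeneity gives $\ell=\pi c/|x|$ with $c>0$. In the odd Hopf model with this $c$, the integral of $f\,dt$ along a leaf is also $\pi c/|x|$. The model thus has the same two charts and the same transition map. The resulting diffeomorphism matches $\eta$ and $\lambda|_L$, and both twists vanish in the above gauges. So it is an equivalence.

After a rotation, any equivalence multiplies $x$ by a constant $b\neq0$. It multiplies $w_\pm$ by $|b|^{-1}$, and exchanges them if $b<0$. It therefore preserves $c$ and is the map $(t,x)\mapsto b(t,x)$. This applies to the deck transformations of $M$.
\end{proof}

\subsection{Isometric flows}

From now on $\eta$ is basic, and hence so are $\theta$ and $\kappa$. Call $L$ \emph{isometric} if $\hM$ carries a one-form $\lambda_0$ with $\lambda_0(X)>0$ and $d\lambda_0$ basic. The next proof follows the elliptic argument of \cite[Proposition~3.9]{Ren}, for which closedness of $H$ suffices.

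\begin{lemma}\label{gauge}
If $L$ is isometric, one can choose $(\eta,\lambda)$ with $\eta$ and $d\lambda$ basic. In any such gauge $d{*\theta}=0$, the function $\tau$ is basic, and $\kappa$ is constant. The coframe $\eta$ is unique up to a constant factor.
\end{lemma}

\begin{proof}
Let $X_0\in L$ satisfy $\lambda_0(X_0)=1$. It is Killing for $g=\lambda_0^2+h$. Write $\lambda=f\lambda_0$ and $d{*\theta}=q\,\eta^{123}$. Then $H=-\lambda_0\wedge*(d_\perp f+f\theta)+\tau\eta^{123}$, and $dH=0$ becomes
\begin{equation}\label{speed}
 \mathcal Pf=X_0(X_0f-\tau),\qquad \mathcal P=\Delta_g+\langle\theta,d\,\cdot\,\rangle+q .
\end{equation}
Let $\bar f$ be the average of $f$ over the closure of the flow of $X_0$ in the isometry group. Rescaling $\Phi$ by $\bar f$, we may assume $\bar f=1$. Averaging \eqref{speed} then gives $q=0$. Thus $\theta$ is divergence free. By the maximum principle and the Fredholm alternative, the kernel of $\mathcal P$ consists of the constants and its image of the functions of integral zero.

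Choose $u$ with $\mathcal Pu=X_0f-\tau+\text{const}$. Since $X_0$ commutes with $\mathcal P$, the function $f-X_0u$ is constant, and averaging shows that it equals $1$. So $\lambda_0+du$ agrees with $\lambda$ on $L$, and we take it as the new $\lambda$.

In any gauge with $\eta$ and $d\lambda$ basic, \eqref{speed} reads $q=-X\tau$. As $q$ is basic and $\tau$ is bounded, both sides vanish. By \eqref{compat}, $d\theta=*(d\kappa+\kappa\theta)$. Hence $\mathcal P\kappa=0$, and $\kappa$ is constant. If $s\eta$ belongs to a second such gauge, then $d{*(ds+s\theta)}=0$, so $s$ is constant too.
\end{proof}

\begin{proposition}\label{isometric}
If $L$ is isometric, the structure is a Euclidean, Berger or radial quotient.
\end{proposition}

\begin{proof}
Use the gauge of Lemma~\ref{gauge}. Since $\int\lambda\wedge d\alpha=0$ for basic two-forms $\alpha$, transverse integration by parts works as on a closed three-manifold. Basic forms also have a Hodge decomposition \cite{EH}.

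\emph{The transverse geometry.} This step is Tod's argument \cite{Tod}; see also \cite[Lemma~3.15]{Ren}. The Levi-Civita connection forms of $h$ are
$\theta_q\eta^p-\theta_p\eta^q-\frac\kappa2\sum_r\varepsilon_{pqr}\eta^r$, where $\theta=\sum\theta_p\eta^p$. Let $S$ be the symmetric part of $\nabla\theta$. As $d{*\theta}=0$ and $d\theta=\kappa*\theta$, we obtain
\[\Ric_h=(\tfrac12\kappa^2+|\theta|^2)h-\theta\otimes\theta-S,\qquad |\nabla\theta|^2=|S|^2+\tfrac12\kappa^2|\theta|^2 .\]
Moreover $\int S(\theta,\theta)=\frac12\int\langle\theta,d|\theta|^2\rangle=0$. The Bochner formula
$\int|d\theta|^2=\int(|\nabla\theta|^2+\Ric_h(\theta,\theta))$ therefore gives $S=0$. For $\vec\theta=(\theta_1,\theta_2,\theta_3)$ this means
\begin{equation}\label{closed}
 d\vec\theta=\vec\theta\,\theta-|\theta|^2\eta+\kappa\,\vec\theta\times\eta .
\end{equation}
So $|\theta|$ is constant. If it is nonzero, $\vec\theta$ is a submersion onto a sphere. After a constant rescaling there are three cases:
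\[\text{(a) }\kappa=0,\ \theta=0;\qquad\text{(b) }\kappa=1;\qquad\text{(c) }\kappa=0,\ |\theta|=1 .\]
Since $\Ric_h\ge0$, a basic harmonic one-form is parallel and lies in the kernel of $\Ric_h$. These forms are thus the constant combinations of the $\eta^i$ in (a), zero in (b), and the constant multiples of $\theta$ in (c).

\emph{Normalizing $\lambda$.} Add a basic one-form to $\lambda$ so that $d\lambda$ becomes harmonic. By Proposition~\ref{odd}, adding a further closed basic form $\alpha+du$, with $\alpha$ harmonic, changes $\tau$ by
\[\langle\alpha,\theta\rangle+\mathcal Pu .\]
We can therefore make $\tau$ constant, and in case (c) we can make it zero. If $\mathcal Pu$ is constant then so is $u$. Hence, given $\eta$, the normalized form $\lambda$ is unique in (b) and (c). In (a) it is unique up to constant combinations of the $\eta^i$.

\emph{The universal cover.} The structure functions of $(\lambda,\eta)$ are now explicit functions of $\vec\theta$, which satisfies \eqref{closed}. The same equations hold for a Euclidean model in (a), for the Berger model with $\beta=|\theta|$ in (b), and for a radial model, with $\vec\theta=-n$, in (c).

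In the product of the universal cover with this model, consider the submanifold on which the two maps $\vec\theta$ agree. The sums of corresponding frame fields are tangent to it and span an involutive distribution there. These fields are complete, so a leaf covers both factors. It is the graph of a diffeomorphism that matches the coframes, and it matches the twists by \eqref{GT}.

An automorphism of the coframe preserves $\vec\theta$ and is determined by the image of one point. The identity component of each model group is transitive on the level sets of $\vec\theta$. So it contains $\pi_1(\hM)$.

Finally, suppose $\hM\ne M$. Uniqueness gives $\jmath^*\eta=-\eta$, which is incompatible with $\kappa=1$. In case (c) it gives $\jmath^*\lambda=-\lambda$, so the lifts of $\jmath$ lie in $G_\epsilon$. In case (a), $\jmath^*\lambda+\lambda$ is a constant combination of the $\eta^i$. Since $\jmath^*{*\eta^i}=*\eta^i$, differentiation gives $d\lambda=0$. Then $\jmath$ is an affine map of a torus with all eigenvalues $-1$. It has a fixed point, which is impossible.
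\end{proof}

\subsection{Non-isometric Riemannian flows}

In this case the twist produces nothing new. The Gauss map and the Fourier normalization below are taken from \cite[Proposition~3.21 and \S3.5]{Ren}.

We use the structure theory of Molino \cite{Molino} and Carri\`ere \cite{Carriere}, with the affine reduction of \cite[Proposition~4.6]{NR}. For an oriented one-dimensional foliation of a closed connected manifold with a basic transverse coframe, it states the following. The leaf closures are the fibres of a bundle $\hM\to W$ with fibre $T^{r+1}$. The transition maps can be chosen affine on the fibres, and in each fibre the foliation is spanned by a constant vector $v_0$ with dense orbits.

\begin{proposition}\label{axis}
If $\eta$ is basic and $L$ is not isometric, the structure is an axis quotient.
\end{proposition}

\begin{proof}
\emph{The leaf closures.} If the linear monodromy were trivial, the bundle would be principal, and a component of a connection would serve as $\lambda_0$. So it is nontrivial, and $r\in\{1,2\}$. Each monodromy matrix multiplies $v_0$ by some $\varrho_0>0$. If $\varrho_0=1$, the matrix is the identity, because its fixed space is rational and contains $v_0$. In particular $\pi_1(W)$ is infinite.

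By density, a constant vertical field $V$ in a trivialization preserves $\eta$. For $A=\eta(V)$, Cartan's formula and \eqref{GT} give
\begin{equation}\label{cartan}
 dA=A\,\theta-\theta(V)\eta+\kappa\,A\times\eta .
\end{equation}
We claim that $\kappa=0$ and $\theta(V)=0$. If $r=2$, evaluate \eqref{cartan} on a second such field $V'$ with $A'=\eta(V')$ independent of $A$. The result is a linear relation among $A$, $A'$ and $A\times A'$, and the claim follows.

If $r=1$, take $V\notin L$. The unit vector $v=A/|A|$ is defined on a cover $W'$ of $W$ of degree at most two. The part $\eta'$ of $\eta$ orthogonal to $v$ identifies $TW'$ with $v^*TS^2$. By \eqref{cartan}, $dv=(-\theta(V)/|A|+\kappa\,v\times)\eta'$. Integrating against the area form of $\eta'$ gives
\[\int_{W'}\bigl(\theta(V)^2/|A|^2+\kappa^2\bigr)=4\pi\deg v=2\pi\chi(W')\le0,\]
and the claim follows again.

Thus $\theta$ is a closed form on $W$, and $dA=A\,\theta$. Each monodromy matrix therefore acts on $\RR^{r+1}/\RR v_0$ by a positive scalar $\varrho$, with $\varrho^r\varrho_0=1$. If $r=2$, then $\varrho$ is a repeated root of a monic integral cubic with constant term $-1$. It is then rational, so $\varrho=\varrho_0=1$ and the monodromy is trivial. Hence $r=1$, the monodromy is hyperbolic, and $\theta$ is not exact.

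\emph{Normalizing $\eta$.} The vector $v$ is constant; rotate it to $e_1$. Then $\zeta=\eta^2+\ii\eta^3$ is a complex coframe on $W$, with $d\zeta=\theta\wedge\zeta$, and $W$ is an elliptic curve. Rescale $\Phi$ so that $\zeta$ is $e^{\ii\varphi}$ times a holomorphic one-form. The form $\ii\,d\varphi-\theta$ is closed, nonzero and of type $(1,0)$. A constant rescaling and a shift of $\varphi$ therefore give
\[\zeta=e^{\ii\varphi}(dt+\ii\,d\varphi),\qquad dt=-\theta .\]
This gauge is unique up to sign, since in it $\theta$ is harmonic on $W$ and has length one.

\emph{Normalizing $\lambda$.} Put $d_\theta=d+\theta\wedge$. Fourier series show that $d_\theta$ has no cohomology on $W$. On each fibre, let $\lambda_0$ be the constant form that is positive on $L$, vanishes on the other eigenline of the monodromy, and gives $\lambda_0\wedge\eta^1$ total area one. Extend it by zero on a translation-invariant horizontal distribution. Then $d(\lambda_0(V))=-\lambda_0(V)\theta$, so $d_\theta\lambda_0$ is a form on $W$. Subtracting a form on $W$, we arrange $d_\theta\lambda_0=0$.

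For $\lambda=f\lambda_0$, equation \eqref{GT} gives $H=-\lambda_0\wedge*d_\perp f+\tau\eta^{123}$. The fibre average of $dH=0$ says that the average $\bar f$ is harmonic on $W$. So we may assume $\bar f=1$. The slope of $v_0$ is a quadratic irrational, and thus $|\langle m,v_0\rangle|\ge\text{const}/|m|$ for $m\in\ZZ^2\setminus0$. Fibrewise Fourier series give a unique smooth $u$ of fibre average zero with $du=(f-1)\lambda_0$ on $L$. Take $\lambda=\lambda_0+d_\theta u$. Then $d_\theta\lambda=0$ and $H=\tau\eta^{123}$, with $\tau\in C^\infty(W)$.

Two choices with $d_\theta\lambda=0$ differ by a basic $d_\theta$-closed form. Its $\eta^1$-coefficient $s$ satisfies $ds=-2s\theta$ and so vanishes. The difference is therefore $d_\theta u$ with $u\in C^\infty(W)$, and it changes $\tau$ by
\[u_{tt}+u_{\varphi\varphi}-2u_t+u .\]
The symbol $1-|m|^2-2\ii m_t$ vanishes only on the modes $e^{\pm\ii\varphi}$. We can therefore reduce $\tau$ to a unique combination of $\cos\varphi$ and $\sin\varphi$, and a rotation about $e_1$ gives the twist of the model. The forms $\lambda$ that achieve this constitute an affine space, so by averaging we may take $\jmath^*\lambda=-\lambda$. Any two of them are related by the diffeomorphism $p\mapsto\Fl_{u(p)}(p)$ along $X$, which preserves $\eta$ and $H$.

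On the universal cover, $e^t\eta^1=dx$ and $e^{-t}\lambda=dy$. The map $(x,y,t,\varphi)$ to the axis model preserves complete coframes, so it is a diffeomorphism. The deck transformations preserve $(\lambda,\eta)$ up to a common sign, and hence lie in the group of the model.
\end{proof}

\subsection{Twists, finite covers and equivalences}

\begin{proof}[Proof of Theorem~\ref{B}]
The preceding subsections show that every structure belongs to one of the nine families.

\emph{Existence.} The pencil models are integrable by Theorem~\ref{A}(i). The even Hopf model solves \eqref{even} with $Y=c^{-1}\partial_t$ and $\xi=0$, because $\Delta x_p=-3x_p$ and $\langle dx_p,dx_q\rangle=\delta_{pq}-x_px_q$ on $S^3$. The Euclidean, Berger, axis, radial and odd Hopf models solve \eqref{GT} with
\[(\theta,\kappa)=(0,0),\quad(\theta,1),\quad(-dt,0),\quad(-\Theta_1,0),\quad(0,0),\]
respectively. Their twists are closed; in the last case this is harmonicity of $f$ on $\RR^4\setminus0$. Each group preserves $H$ and multiplies $\Phi$ by constants. A compact axis quotient is obtained by taking $x,y$ to be eigencoordinates of $C$. In the other families compact quotients are immediate.

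\emph{The families are disjoint.} The even ones are distinguished by whether $Y\equiv0$ and whether $Z=\varnothing$. Among the odd ones, only the Hopf family has a sink. An axis flow is not isometric: since $\eta^{123}=d(\eta^1\wedge d\varphi)$, we have $\int\lambda_0\wedge\eta^{123}=0$ whenever $d\lambda_0$ is basic. The other three are the cases (a)--(c) of Proposition~\ref{isometric}.

\emph{Equivalences.} A hypercomplex triple is preserved by anti-self-dual $B$-fields. By Hodge theory, every exact three-form is the differential of such a form. This proves the assertion about the first family. For the models, the criterion follows from the uniqueness of the normal forms in Propositions~\ref{pencil}, \ref{evenhopf}, \ref{oddhopf}, \ref{isometric} and~\ref{axis}.

\emph{The class of $H$.} Exactness may be tested on a finite cover. Consider $H=\Theta_2\wedge\sigma$. If $\epsilon\in\RR\setminus0$, then $H=(4\pi/\epsilon)\,d(\Theta_1\wedge\Theta_2)$. Otherwise some $\Theta_1+b\,\Theta_2$ is closed, and its product with $H$ is a volume form. Both Hopf twists have nonzero integral over $S^3$. For the Berger models, and for the Euclidean ones with $d\lambda=0$, we have $[H]=\tau[\eta^{123}]$, and $[\eta^{123}]$ pairs nontrivially with $[\lambda]$. For a Euclidean model with $d\lambda\ne0$, we have $\eta^{123}=d(\lambda\wedge\langle b,\eta\rangle)$ for a suitable $b\in\RR^3$. For the axis model, $H=d(\tau\cos\varphi\;\eta^1\wedge d\varphi)$.

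\emph{Finite covers.} A compact hypercomplex four-manifold is a torus, a K3 surface or a quaternionic Hopf surface \cite{Boyer}. A compact holomorphic symplectic surface is a torus, a K3 surface or a primary Kodaira surface \cite[Chapter~VI]{BHPV}. The last of these, and every Euclidean quotient with $d\lambda\ne0$, is a nontrivial principal circle bundle over $T^3$, and so is covered by $\mathrm{KT}$.

For a model diffeomorphic to $S^3\times\RR$, the deck group has an infinite cyclic subgroup of finite index inside the identity component of the model group. The corresponding cover is $S^3\times S^1$. For $P_0$, the translation subgroup gives $S^2\times T^2$. For an axis quotient, $\hM$ is a $T^2$-bundle over $T^2$ with monodromies $C$ and $1$. Its Euler class lies in the finite group $\ZZ^2/(C-1)\ZZ^2$ and vanishes on a finite cover, which is $N_C\times S^1$; compare \cite[\S3.5]{Ren}.
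\end{proof}

\appendix
\section{Dynamics of the canonical line field}\label{app}

The following dichotomy is essentially due to Rigal \cite{Rigal}; see also \cite{Tarquini} for the bounded case, and \cite[Appendix~A]{Ren} for the last step. We include a direct proof.

\begin{proposition}\label{dynamics}
Let $(\lambda,\eta)$ be a coframe on a closed connected four-manifold $N$ that satisfies the first equation of \eqref{GT}. Either a positive multiple of $\eta$ is basic, or the following holds: $\kappa=0$, the flow of $X$ has one attracting and one repelling closed orbit, and all other orbits run from the second to the first.
\end{proposition}

\begin{proof}
We have $\Fl_t^*\eta=e^{c_t}\eta$, where $c_t(p)=\int_0^t\theta(X)(\Fl_sp)\,ds$. In a foliated chart, rescale $\eta$ to be basic, and define a connection on the local leaf space by $\nabla\eta^i=\theta\otimes\eta^i$. It is independent of the rescaling, and hence invariant under holonomy. For small $y\in\RR^3$, let $\exp_py$ be the endpoint of the lift, starting at $p$ and tangent to $\ker\lambda$, of the geodesic whose initial velocity has $\eta_p$-components $y$.

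Holonomy is linear in these transverse coordinates. By compactness we may choose $\delta>0$ so that, on $|y|<\delta$, every $\exp_p^*\eta$ is within a factor two of $dy$. As long as $e^{c_t(p)}|y|<\delta$, the curve $\exp_{\Fl_tp}(e^{c_t(p)}y)$ stays in the leaf of $q=\exp_py$. For small $\delta$ its velocity lies between $X/2$ and $2X$. Thus
\begin{equation}\label{distortion}
 \exp_{\Fl_tp}(e^{c_t(p)}y)=\Fl_{t'}q,\qquad \tfrac12\le t'/t\le2,\qquad |c_{t'}(q)-c_t(p)|\le\log4 .
\end{equation}

Put $m(p)=\sup_{t\in\RR}c_t(p)$ and $\osc(p)=m(p)-\inf_{t\in\RR}c_t(p)$. Both are lower semicontinuous, and $\osc$ is constant on orbits. If $m(p)<\infty$, then \eqref{distortion} gives a neighbourhood of $p$ on which $\osc$ is either bounded or identically infinite. So $O=\{\osc<\infty\}$ is open. Every orbit in $O$ meets the compact set $\{m\le1\}$, which is covered by finitely many such neighbourhoods. Hence $\osc$ is bounded on $O$, and $O$ is closed. Therefore $O=N$ or $O=\varnothing$.

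Suppose $O=N$. Then $\mathfrak m=e^{3m}\eta^{123}$ is an invariant measurable transverse volume form, bounded above and below. Choose a smooth nonincreasing cutoff $\chi$ that equals one near zero and is supported in $[0,1)$. Put
\[Q(p,r)=\int\chi(|y|/r)\,\exp_p^*\mathfrak m,\qquad0<r<\delta .\]
In a foliated chart this is the integral of a smooth kernel against a fixed density, so $Q$ is smooth. It is comparable to $r^3$, and $\partial_rQ>0$. For small $\varepsilon$, the equation $Q(p,r(p))=\varepsilon$ thus defines a smooth positive function $r$. Invariance gives $r\circ\Fl_t=e^{c_t}r$, so $\eta/r$ is basic.

Suppose $O=\varnothing$, and fix $p$. For any integer $K$, after reversing time if necessary, there is an interval $[t_1,t_2]$ over which $c_t(p)$ decreases by at least $K$. For $0\le l\le K$, let $s_l$ be the last time in it with $c_{s_l}(p)=c_{t_1}(p)-l$, and put $p_l=\Fl_{s_l}p$. Then $c_t(p)\le c_{s_l}(p)$ on $[s_l,t_2]$. By \eqref{distortion}, for $l<l'$ the holonomy from $p_l$ to $p_{l'}$ is defined on all of $\{|y|<\delta\}$ and equals $y\mapsto e^{l-l'}y$.

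If $K$ is large, two of these points are so close that the short holonomy from $p_{l'}$ back to $p_l$ is $C^1$-close to the identity on $\{|y|\le\delta/2\}$. The composite is a contracting return map. So $p$ lies in the basin of an attracting closed orbit for $X$ or $-X$, that is, of a sink or a source. In the corresponding time direction $c_t(p)\to-\infty$. The identity $\eta^1\wedge d\eta^1=-\kappa\eta^{123}$ gives $\kappa(p)=e^{c_t(p)}\kappa(\Fl_tp)$, and hence $\kappa(p)=0$.

Finitely many of these open basins cover $N$, so there are finitely many closed orbits. The backward limit set of a nonclosed orbit meets some basin and therefore contains its closed orbit. That orbit cannot be a sink, because a sink has arbitrarily small trapping neighbourhoods. So every nonclosed orbit comes from a source, and in the same way it goes to a sink. The complement of the closed orbits is connected, and it is partitioned into open sets according to the source and the sink. There is therefore exactly one of each.
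\end{proof}

\end{document}
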